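\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of Lewis's Conjecture\\ in Types $A$, $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Lewis conjectured that the Hurwitz orbit of a tuple of reflections in a finite Coxeter group is determined by its product, the subgroup it generates, and the conjugacy classes of its entries in that subgroup. Wegener recently proved this for products of groups of types $A$, $B$ and $D$. We give a short, self-contained proof of his theorem. A single induction, which removes one coordinate at a time, covers all three types and uses no earlier result on the Hurwitz action.
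\end{abstract}

\section{Introduction}

Let $W$ be a Coxeter group and let $T$ be its set of \emph{reflections}, the conjugates of the simple generators; see \cite{Humphreys} for background. A \emph{reflection factorization} of $g\in W$ is a tuple $\ul t=(t_1,\dots,t_m)\in T^m$ with product $t_1\cdots t_m=g$. A \emph{Hurwitz move} changes two adjacent entries $(s,t)$ of a tuple by one of the rules
\begin{equation}\label{eq:move}
 (s,t)\longmapsto (t,\,tst),\qquad\qquad (s,t)\longmapsto (sts,\,s).
\end{equation}
These mutually inverse moves generate the \emph{Hurwitz action} of the braid group on $T^m$. Tuples joined by a sequence of moves are \emph{Hurwitz equivalent}, written $\ul t\sim\ul t'$.

\medskip
A move preserves the product, the subgroup $H=\langle\ul t\rangle$ generated by the entries, and the multiset of $H$-conjugacy classes of the entries. The following conjecture, from \cite[Section~5]{Lewis} and \cite[Conjecture~1]{DL}, says that there are no further invariants.

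\begin{conjecture}[Lewis]\label{conj}
Let $\ul t$ and $\ul t'$ be reflection factorizations of the same element of a finite Coxeter group. Then $\ul t\sim\ul t'$ if and only if $\langle\ul t\rangle=\langle\ul t'\rangle$ and every conjugacy class of this subgroup contains equally many entries of $\ul t$ and of $\ul t'$.
\end{conjecture}

Only the ``if'' direction needs proof. We use the terminology of \cite{Wegener}. A tuple $\ul t$ is \emph{full in $W$} if $\langle\ul t\rangle=W$, and $W$ has \emph{property (F)} if Conjecture~\ref{conj} holds for all pairs of tuples that are full in $W$.

In type $A$ the conjecture is a theorem of Kluitmann \cite{Kluitmann}, and for $g=1$ it goes back to Clebsch \cite{Clebsch} and Hurwitz \cite{Hurwitz}. Factorizations of $g=1$ were treated in type $D$ by Biggers and Fried \cite{BF} and in all Weyl groups by Kanev \cite{Kanev}. Vetro \cite{VetroB,VetroD} proved closely related irreducibility results for Hurwitz spaces of coverings with one special fiber and monodromy of type $B$ or $D$. The conjecture is also known for dihedral groups \cite{Berger}, and Douvropoulos and Lewis \cite{DL} established it for parabolic quasi-Coxeter elements. Our purpose is to give a simpler proof of the following theorem.

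\begin{theorem}[Wegener \cite{Wegener}]\label{thm:main}
Let $W$ be a finite Coxeter group in which each irreducible component has type $A$, $B$ or $D$. Then Conjecture~\ref{conj} is true for $W$.
\end{theorem}

The proof in \cite{Wegener} projects a factorization to the symmetric group, uses Kluitmann's theorem to reach a normal form built from the cycles of $g$, and then normalizes the signs, separately in types $D$ and $B$. For elements with few negative cycles it appeals to the main theorem of \cite{DL} and to the description of parabolic quasi-Coxeter elements in \cite{DLM}.

We need none of these results, and we never use the cycle decomposition of $g$. We choose a tuple in the Hurwitz orbit in which as few entries as possible move the last basis vector $e_n$. For $n\ge3$ at most two such entries remain. They can be brought into a form that depends only on $g$, and the other entries form a full factorization in the next smaller group. Kluitmann's theorem is reproved along the way.

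Clearing one letter at a time is the classical approach to transposition factorizations, and Kanev \cite[Section~2]{Kanev} minimizes in the same way the number of factors that move a dominant root, for factorizations of the identity. What we add is that this device, applied to a basis vector, gives an induction on the rank for every $g$ and all three types at once.

\medskip
\textbf{Outline of the paper.} Section~\ref{sec:reduction} contains two standard lemmas, with proofs, followed by the step from $n$ to $n-1$ coordinates. Section~\ref{sec:proof} derives property (F) and Theorem~\ref{thm:main} from it.

\medskip
\textbf{Notation.} We put $[n]=\{1,\dots,n\}$ and $g^h=h^{-1}gh$. The concatenation of two tuples is $(\ul z,\ul y)$, and $\ul t^{\,h}$ is the tuple obtained by conjugating every entry of $\ul t$ by $h$. By \eqref{eq:move}, adjacent commuting entries can be swapped, and $\ul t\sim\ul u$ implies $\ul t^{\,h}\sim\ul u^{\,h}$.

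\section{A rank reduction}\label{sec:reduction}

\subsection{Conjugating a block}

The first lemma is well known for blocks with product $1$, and the usual proofs carry over. See \cite[Section~1]{Kanev} for both parts, and also \cite[Lemma~2.5]{WY} for~(a).

\begin{lemma}\label{lem:block}
Let $\ul z$ be a tuple of reflections of a Coxeter group $W$ whose product is central in $W$.
\begin{enumerate}
\item[(a)] For every tuple of reflections $\ul y$ and every $h\in\langle\ul y\rangle$ we have $(\ul z,\ul y)\sim(\ul z^{\,h},\ul y)$.
\item[(b)] For every $h\in\langle\ul z\rangle$ we have $\ul z\sim\ul z^{\,h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move a reflection $s$ to the right through a tuple $\ul u$ with product $p$. The first rule in \eqref{eq:move} gives $(s,\ul u)\sim(\ul u,s^p)$, and the second gives $(s,\ul u)\sim(\ul u^{\,s},s)$. So if $s$ commutes with $p$, then
\begin{equation}\label{eq:pass}
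 (\ul u,s)\sim(s,\ul u)\sim(\ul u^{\,s},s).
\end{equation}

(a) By \eqref{eq:pass}, a block with central product can be moved to any position without changing any entry. Given an entry $s$ of $\ul y$, move $\ul z$ directly in front of $s$, replace it by $\ul z^{\,s}$ using \eqref{eq:pass}, and move it back. Since $\ul z^{\,s}$ has the same product as $\ul z$, this can be repeated.

(b) The first entry of $\ul z$ commutes with the product of the others. Hence, by \eqref{eq:pass}, $\ul z$ is equivalent to each of its cyclic shifts. Given an entry $s$ of $\ul z$, take a cyclic shift of the form $(\ul u,s)$. Then $\ul z\sim(\ul u,s)\sim(\ul u^{\,s},s)=(\ul u,s)^s\sim\ul z^{\,s}$. This suffices, because the elements $h$ with $\ul z\sim\ul z^{\,h}$ form a group.
\end{proof}

\subsection{Signed permutations and graphs}

Let $W_{B_n}$ be the group of linear maps of $\mathbb R^n$ that permute the vectors $\pm e_1,\dots,\pm e_n$. Its reflections are
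\begin{itemize}
\item the \emph{short} reflections $\delta_i\colon e_i\mapsto -e_i$, with \emph{support} $\{i\}$, and
\item the \emph{long} reflections $t_{ij}^{\pm}\colon e_i\leftrightarrow\pm e_j$ for $i\neq j$, with \emph{support} $\{i,j\}$,
\end{itemize}
where the basis vectors outside the support are fixed. The two reflections with support $\{i,j\}$ commute, and their product is $\delta_i\delta_j$. The $t_{ij}^+$ generate the symmetric group $\Sym_n$, of type $A_{n-1}$, and all long reflections together generate $W_{D_n}$.

From now on $W_n$ stands for one of the groups $\Sym_n$, $W_{B_n}$, $W_{D_n}$. The group $W_{n-1}$ of the same family is the stabilizer of $e_n$ in $W_n$. Unless $W_n=W_{D_2}$, two reflections of $W_n$ are conjugate in $W_n$ exactly when both are long or both are short.

Let $\rho\colon W_{B_n}\to\Sym_n$ be the homomorphism that forgets signs, so that $\supp(s^h)=\rho(h)^{-1}(\supp s)$ for a reflection $s$. The \emph{graph} of a tuple of reflections $\ul t$ has vertex set $[n]$, and its edges are the supports of the long entries. Its components are the orbits of $\rho(\langle\ul t\rangle)$, so Hurwitz moves do not change them. It is connected if and only if $\rho(\langle\ul t\rangle)=\Sym_n$. In particular, a tuple that is full in $W_n$ has a connected graph. The converse statement is also standard; compare the proof of \cite[Lemma~13]{DL}.

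\begin{lemma}\label{lem:generate}
Let $\ul t$ be a tuple of reflections of $W_{B_n}$ with connected graph. If $\ul t$ has a short entry, then $\langle\ul t\rangle=W_{B_n}$. Otherwise $\langle\ul t\rangle$ is $W_{D_n}$ or a conjugate of $\Sym_n$ by a diagonal element of $W_{B_n}$.
\end{lemma}

\begin{proof}
Choose entries whose supports are the edges of a spanning tree. Changing the signs of basis vectors one by one, working outwards from a root of the tree, we may assume that the chosen entries all have the form $t_{ij}^+$. Then $\langle\ul t\rangle\supseteq\Sym_n$. The $\delta_i$ are conjugate to one another under $\Sym_n$, and so are the $t_{ij}^-$. Thus $\langle\ul t\rangle$ is $W_{B_n}$ if some $\delta_i$ occurs, $W_{D_n}$ if no $\delta_i$ but some $t_{ij}^-$ occurs, and $\Sym_n$ otherwise.
\end{proof}

\subsection{Removing the last coordinate}

\begin{lemma}\label{lem:leaf}
Let $n\ge2$ and let $\ul t$ be a tuple of reflections of $W_{B_n}$ with connected graph. Then $\ul t\sim(\ul z,\ul y)$, where
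\begin{enumerate}
\item[(a)] $\ul z$ is nonempty and all its entries have the same support $\{i,n\}$, for some $i<n$;
\item[(b)] the entries of $\ul y$ fix $e_n$, and the graph of $\ul y$ on $[n-1]$ is connected;
\item[(c)] if $n\ge3$, then $\ul z$ has at most two entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a tuple in the orbit of $\ul t$ for which the number $k$ of entries that move $e_n$ is minimal. If $s$ fixes $e_n$ and $t$ moves it, then $sts$ moves it too. So the second rule in \eqref{eq:move} brings the tuple into the form $(\ul z,\ul y)$, where $\ul z$ consists of $k$ entries that move $e_n$ and the entries of $\ul y$ fix $e_n$.

Suppose that two adjacent entries of $\ul z$ have different supports. One of them, say $t$, is long, with support $\{i,n\}$. The other, $s$, has support $\{n\}$ or $\{j,n\}$ with $j\ne i$. Then $tst$ has support $\{i\}$ or $\{i,j\}$, so it fixes $e_n$. One Hurwitz move replaces the two entries by $t$ and $tst$ in some order, contradicting the minimality of $k$. Hence all entries of $\ul z$ have the same support. Since the graph is connected, $\ul z$ is nonempty and this support is an edge $\{i,n\}$. The vertex $n$ is therefore a leaf, and deleting it leaves a connected graph. This proves (a) and (b).

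Now let $n\ge3$ and suppose that $k\ge3$. The entries of $\ul z$ commute and take at most two values, so we can reorder them to begin with an equal pair $(s,s)$. Deleting this pair does not change the graph, since a third entry has the same support. The other entries therefore generate a group that $\rho$ maps onto $\Sym_n$, and this group contains an element $h$ with $\supp(s^h)=\{1,2\}$. By Lemma~\ref{lem:block}(a) we can replace $(s,s)$ by $(s^h,s^h)$. This again contradicts the minimality of $k$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $n\ge3$, and let $g\in W_n$ satisfy $g(e_n)\neq-e_n$ or $g=-1$. Put
\[
 \ul z_g:=
 \begin{cases}
  (r) & \text{if $g(e_n)\ne\pm e_n$, where $r$ is the reflection exchanging $e_n$ and $g(e_n)$,}\\[2pt]
  (t_{1n}^+,t_{1n}^+) & \text{if $g(e_n)=e_n$,}\\[2pt]
  (t_{1n}^+,t_{1n}^-) & \text{if $g=-1$.}
 \end{cases}
\]
Then every reflection factorization of $g$ that is full in $W_n$ is Hurwitz equivalent to $(\ul z_g,\ul y)$ for some tuple $\ul y$ that is full in $W_{n-1}$.
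\end{lemma}

\begin{proof}
Bring the factorization into the form $(\ul z,\ul y)$ of Lemma~\ref{lem:leaf}. The entries of $\ul y$ lie in $W_{n-1}$, so $g(e_n)$ is the image of $e_n$ under the product of $\ul z$. After swapping the entries of $\ul z$ if necessary, we are in one of three cases, where $\varepsilon$ is a sign:
\begin{enumerate}
\item[(i)] $\ul z=(t_{in}^\varepsilon)$ and $g(e_n)=\varepsilon e_i$;
\item[(ii)] $\ul z=(t_{in}^\varepsilon,t_{in}^\varepsilon)$ and $g(e_n)=e_n$;
\item[(iii)] $\ul z=(t_{in}^+,t_{in}^-)$ and $g(e_n)=-e_n$, so that $g=-1$ by hypothesis.
\end{enumerate}

We first show that $\ul y$ is full in $W_{n-1}$, using that its graph on $[n-1]$ is connected. In type $A$ nothing more is needed. In type $B$ the full tuple $(\ul z,\ul y)$ has a short entry, which must lie in $\ul y$, and Lemma~\ref{lem:generate} applies. In type $D$, suppose that $\ul y$ is not full. By Lemma~\ref{lem:generate}, the group $\langle\ul y\rangle$ then fixes a vector $v=\pm e_1\pm\dots\pm e_{n-1}$. In cases (i) and (ii), $t_{in}^\varepsilon$ fixes one of the two vectors $v\pm e_n$. That vector is then fixed by $\langle\ul z,\ul y\rangle=W_{D_n}$, which is impossible as $\delta_1\delta_2\in W_{D_n}$. In case (iii) the product of $\ul y$ is $-\delta_i\delta_n$. This negates $e_j$ for each $j\notin\{i,n\}$, so it does not fix $v$, because $n\ge3$. Thus $\ul y$ is full in all cases.

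It remains to turn $\ul z$ into $\ul z_g$. In case (i) they are already equal. In case (ii) there is an $h\in W_{n-1}=\langle\ul y\rangle$ with $h(e_1)=\varepsilon e_i$; here we use that $n-1\ge2$, and that $\varepsilon=+$ in type $A$. Then $\ul z^{\,h}=\ul z_g$, and Lemma~\ref{lem:block}(a) gives $(\ul z,\ul y)\sim(\ul z_g,\ul y)$. In case (iii) choose $h\in\Sym_{n-1}$ with $h(e_1)=e_i$. The whole tuple is full and has central product, so Lemma~\ref{lem:block}(b) gives $(\ul z,\ul y)\sim(\ul z,\ul y)^h=(\ul z_g,\ul y^{\,h})$. The tuple $\ul y^{\,h}$ is again full in $W_{n-1}$.
\end{proof}

\section{The conjecture in the classical types}\label{sec:proof}

\subsection{Property (F) for types $A$, $B$ and $D$}

\begin{theorem}\label{thm:F}
For all $n\ge1$, the groups $\Sym_n$, $W_{B_n}$ and $W_{D_n}$ have property (F).
\end{theorem}

\begin{proof}
We use induction on $n$ in each family, treating the symmetric groups first. Let $\ul t$ and $\ul t'$ be reflection factorizations of $g$ that are full in $W_n$ and have the same multiset of $W_n$-conjugacy classes. In particular they have equally many long entries and equally many short entries.

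\smallskip
\emph{Initial cases.} If $n\le2$ and $W_n\neq W_{B_2}$, then $W_n$ is abelian. So $\ul t'$ is a reordering of $\ul t$, and $\ul t\sim\ul t'$. The Coxeter group $W_{D_3}$ has type $A_3$, so it is covered by the case of $\Sym_4$.

In $W_{B_2}$, Lemma~\ref{lem:leaf} gives $\ul t\sim(\ul z,\delta_1,\dots,\delta_1)$, where the entries of $\ul z$ are $t_{12}^\pm$, and $\delta_1$ does occur because $\ul t$ is full. We can reorder $\ul z$ freely, and Lemma~\ref{lem:block}(a) with $h=\delta_1$ turns a pair $(t_{12}^-,t_{12}^-)$ into $(t_{12}^+,t_{12}^+)$. Hence
\[
 \ul t\sim(s,\,t_{12}^+,\dots,t_{12}^+,\,\delta_1,\dots,\delta_1)
\]
with $s$ long. The numbers of long and short entries determine everything after $s$, and then $g$ determines $s$. So $\ul t'$ is equivalent to the same tuple.

\smallskip
\emph{Inductive step.} Let $n\ge3$ and $W_n\ne W_{D_3}$. If $g\neq-1$, then $g(e_j)\ne-e_j$ for some $j$, and we renumber the coordinates so that $j=n$. By Lemma~\ref{lem:step},
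\[
 \ul t\sim(\ul z_g,\ul y)\qquad\text{and}\qquad\ul t'\sim(\ul z_g,\ul y'),
\]
with $\ul y$ and $\ul y'$ full in $W_{n-1}$. These two tuples have the same product, equally many long entries and equally many short entries. As $W_{n-1}\neq W_{D_2}$, they have the same multiset of $W_{n-1}$-conjugacy classes. By induction $\ul y\sim\ul y'$, and therefore $\ul t\sim\ul t'$.
\end{proof}

\subsection{Proof of the main theorem}

The passage from property (F) to arbitrary tuples is the usual sorting by components, as in~\cite{Wegener}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Letting the irreducible components act on disjoint sets of coordinates, we embed $W$ in some $W_{B_N}$ so that reflections go to reflections. Let $\ul t$ and $\ul t'$ be reflection factorizations of $g\in W$ that generate the same subgroup $H$ and have the same multiset of $H$-conjugacy classes. Their graphs have the same components $V_1,\dots,V_c$, namely the orbits of $\rho(H)$. Reflections supported in different components commute, so
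\[
 \ul t\sim(\ul t_1,\dots,\ul t_c)\qquad\text{and}\qquad\ul t'\sim(\ul t'_1,\dots,\ul t'_c),
\]
where $\ul t_j$ and $\ul t'_j$ consist of the entries supported in $V_j$.

Let $H_j$ and $g_j$ be the restrictions of $H$ and $g$ to the span of $\{e_i: i\in V_j\}$. Both $\ul t_j$ and $\ul t'_j$ generate $H_j$ and have product $g_j$. Since $H=H_1\times\dots\times H_c$, they also have the same multiset of $H_j$-conjugacy classes. By Lemma~\ref{lem:generate}, after changing the signs of some basis vectors, $H_j$ is one of $\Sym_n$, $W_{B_n}$, $W_{D_n}$ with $n=|V_j|$. Theorem~\ref{thm:F} gives $\ul t_j\sim\ul t'_j$ for every $j$, and hence $\ul t\sim\ul t'$.
\end{proof}

\end{document}
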